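\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Laguerre polynomials with squarefree denominators]{Irreducibility of generalized Laguerre polynomials with squarefree denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laishram and Shorey settled the irreducibility of the Laguerre polynomials $L_n^{(q)}(x)$ and $L_n^{(q)}(x^d)$, in every degree, for the rational numbers $q\in(-1,1)$ with denominator $d=3$ or $4$. We prove that $L_n^{(q)}(x^m)$ is irreducible for all $n$ and $m$ whenever $q\in(-1,1)$ has a squarefree denominator exceeding an effectively computable absolute constant. This is a special case of a theorem which applies to almost all rational $q>-1$. With no condition on the denominator, we show that only $O(X^\eps)$ non-integral $q>-1$ of height at most $X$ make some $L_n^{(q)}(x)$ with $n\ge5$ reducible, and only finitely many if the $abc$ conjecture holds.
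\end{abstract}
\maketitle

\section{Introduction}

The generalized Laguerre polynomial of degree $n\ge 1$ with parameter $q$ is
\[
L_n^{(q)}(x)=\sum_{j=0}^n\binom{n+q}{n-j}\frac{(-x)^j}{j!}.
\]
We study its irreducibility over $\Q$ for non-integral rational $q$ in the range of orthogonality. Throughout,
\[
q=\frac ad>-1,\qquad d\ge2,\qquad \gcd(a,d)=1,\qquad H=\max(|a|,d),
\]
and $d=d_0d_1^2$ with $d_0$ squarefree.

The subject goes back to Schur \cite{Sch}, whose work on Hermite polynomials concerns $q=\pm\frac12$. Laishram and Shorey \cite{LS} treated $L_n^{(q)}(x)$ and $L_n^{(q)}(x^d)$ for all $n$ when $q\in\{\pm\frac13,\pm\frac23,\pm\frac14,\pm\frac34\}$. The parameters $u$ and $u+\frac12$ have now been dealt with for all integers $0\le u\le1000$, see \cite{DDLN}, \cite{LNS} and \cite{DN}. As recorded in \cite{DN}, the results valid in every degree are confined to $d\le4$. For general $q$, Filaseta and Lam \cite{FL} proved that $L_n^{(q)}(x)$ is irreducible when $n$ is large in terms of $q$. Hajir and Wong \cite[Theorem 1]{HW} proved, ineffectively, that for each fixed $n\ge5$ it is reducible for only finitely many rational $q$. Our main result holds in every degree and for unbounded denominators.

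\begin{theorem}\label{main}
For every $\kappa>0$ there is an effectively computable number $H_0(\kappa)$ such that, if
\[
H_0(\kappa)\le H\le d_0(\log H)^\kappa,
\]
then $L_n^{(q)}(x^m)$ is irreducible for all $n\ge1$ and all $m\ge1$.
\end{theorem}

\begin{coro}\label{cor}
Let $d$ be squarefree and larger than an effectively computable absolute constant. For every $q\in(-1,1)$ with denominator $d$ and every $n$, both $L_n^{(q)}(x)$ and $L_n^{(q)}(x^d)$ are irreducible.
\end{coro}

The hypothesis of Theorem \ref{main} fails only for a proportion $O((\log X)^{-\kappa/2})$ of the $q$ with $H\le X$. Neither condition on $d$ can be deleted from Corollary \ref{cor}: the polynomial $L_2^{(q)}(x)$ splits whenever $q+2$ is a square, and $L_3^{(6/7)}(\frac67)=0$. We have not computed the constant. One step of the proof is the following uniform version of the theorem of Filaseta and Lam.

\begin{theorem}\label{height}
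If $L_n^{(q)}(x)$ is reducible, then $n\log n\le C\log H$, where $C$ is an effectively computable absolute constant.
\end{theorem}

One would like to show, for arbitrary denominators, that there are only finitely many reducible $L_n^{(q)}(x)$ with $n\ge5$. We obtain this only conditionally.

\begin{theorem}\label{count}
Let $\mathcal R$ be the set of pairs $(n,q)$ with $n\ge5$ and $L_n^{(q)}(x)$ reducible.
\begin{itemize}
\item[$(i)$] For every $\eps>0$, the number of pairs in $\mathcal R$ with $H\le X$ is $O_\eps(X^\eps)$.
\item[$(ii)$] The $abc$ conjecture implies that $\mathcal R$ is finite.
\end{itemize}
\end{theorem}

We also record the answer for all $m$ for the eight parameters of \cite{LS}. It includes the case $L_1^{(-3/4)}(x^4)=\frac14-x^4$, which should be added to the exception given there.

\begin{theorem}\label{eight}
Let $|q|<1$ and $d\in\{3,4\}$. Then $L_n^{(q)}(x^m)$ is reducible if and only if $(q,n)=(\frac14,2)$, or $m$ is even and $(q,n)\in\{(-\frac34,1),(-\frac23,2)\}$.
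\end{theorem}

Sections 2--4 contain the tools. Theorem \ref{height} is proved in Section 5, Theorem \ref{main} in Sections 6--8, and Theorems \ref{count} and \ref{eight} in Section 9.

The proof of Theorem \ref{main} runs as follows. If $L_n^{(q)}(x^m)$ is reducible, Newton polygons and the product formula force many of the numbers $a+jd$ to be almost perfect powers of high exponent. If $d$ is almost squarefree, the trace of a factor yields a small integer, as in Runge's method, and this gives $\log H\ll n\log n$. The two facts contradict estimates for $p$-adic linear forms in logarithms. For a linear factor, congruences modulo the last two terms $a+jd$, related to those of Section 7, appear in \cite{DDLN} and \cite{DN}.

\section{Preliminaries}

We put
\[
N=n+q,\qquad M=|a|+nd,\qquad A_j=a+jd\quad(1\le j\le n).
\]
Then $H\le M\le(n+1)H$, the $A_j$ are positive and prime to $d$, and
\begin{equation}\label{basic}
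\frac{(j-1)M}{2n}\le A_j\le M,\qquad \gcd(A_j,A_{j'})\mid j-j'.
\end{equation}
For each prime $p$ we fix an embedding of $\overline\Q$ in $\overline\Q_p$ and write $\nu_p$ for the valuation with $\nu_p(p)=1$. For a non-zero fraction $u/w$ in lowest terms, $h(u/w)=\log\max(|u|,|w|)$, and $\rad(u/w)$ is the product of the primes dividing $uw$. The symbol $o(1)$ refers to $n\to\infty$. All constants in Sections 2--8 are effectively computable.

The first lemma is a well-known argument of Erd\H{o}s.

\begin{lemma}\label{erdos}
Let $J\subset[1,n]$ be an arithmetic progression of $\tau$ integers. For each prime $p$ choose $j_p\in J$ with $\nu_p(A_{j_p})$ maximal. Then
\begin{equation}\label{smooth}
\sum_p\sum_{j\in J,\ j\ne j_p}\nu_p(A_j)\log p\le\tau\log n,
\end{equation}
and for every finite set $\mathcal P$ of primes
\begin{equation}\label{rough}
\sum_{j\in J}\sum_{p\notin\mathcal P}\nu_p(A_j)\log p\ge(\tau-1)\log\frac M{2n}-|\mathcal P|\log M.
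\end{equation}
\end{lemma}

\begin{proof}
Let $D$ be the common difference and $Z=D^{\tau-1}(\tau-1)!\le n^\tau$. By \eqref{basic}, $\sum_{j\ne j_p}\nu_p(A_j)\le\sum_{j\ne j_p}\nu_p(j-j_p)\le\nu_p(Z)$ and $\prod_{j\in J}A_j\ge Z(M/2n)^{\tau-1}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{sieve}
There is an absolute constant $c_0>0$ such that, for large $x$ and $2\le y\le x^{2/3}$, at least $c_0x/\log y$ integers in $(x/2,x]$ have no prime factor $\le y$.
\end{lemma}

For $y$ below a small fixed power of $x$ this follows from the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}. For larger $y$ it suffices to count primes.

\begin{lemma}\label{twolog}
Let $p$ be an odd prime and $E$ a positive integer. Let $\beta,\gamma$ be positive rationals with $\beta\equiv\gamma\equiv1\pmod p$ and $\gamma\beta^E\ne1$. Then
\[
\nu_p(\gamma\beta^E-1)\ll\frac{(\log pE)^2}{(\log p)^4}\,(h(\beta)+\log p)(h(\gamma)+\log p).
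\]
\end{lemma}

\begin{proof}
For multiplicatively independent $\beta,\gamma$ this is the case $D=g=1$ of the theorem of Bugeaud and Laurent \cite[Th\'eor\`eme 3]{BL}. Otherwise $\beta$ and $\gamma$ generate a cyclic group. Its generator $\xi$ satisfies $\xi\equiv1\pmod p$ and $h(\xi)\le h(\beta)+h(\gamma)$. We have $\gamma\beta^E=\xi^c$ with $0<|c|\ll Eh(\beta)+h(\gamma)$, and $\nu_p(\xi^c-1)=\nu_p(\xi-1)+\nu_p(c)$ gives the bound.
\end{proof}

\begin{lemma}\label{yu}
For a rational $\xi\ne0,1$, a prime $p$ and $\eps>0$,
\[
\nu_p(\xi-1)\ll_\eps p\,\rad(\xi)^\eps\log(3+h(\xi)).
\]
\end{lemma}

\begin{proof}
Write $\xi=\pm p_1^{e_1}\cdots p_r^{e_r}$. Yu \cite{Yu} proved that
\[
\nu_p(\xi-1)\le C_1^{r+1}\,p\,\log p_1\cdots\log p_r\,\log(3+\max|e_i|)
\]
with $C_1$ absolute. As in Stewart and Yu \cite{SY}, it remains to note that $C_1\log p_i\le p_i^\eps$ for all but $O_\eps(1)$ primes $p_i$.
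\end{proof}

\section{Zeros and Newton polygons}

Let
\[
F_n(x;N)=\sum_{t=0}^n(-1)^t\,t!\binom nt\binom Ntx^{n-t}\in\Z[x,N].
\]
With $N=n+q$ this is the monic polynomial
\[
F(x)=(-1)^nn!L_n^{(q)}(x)=\sum_{s=0}^nb_sx^s,\qquad b_s=\pm\binom ns\frac{A_{s+1}\cdots A_n}{d^{n-s}}.
\]
Its zeros are simple and positive, and
\begin{equation}\label{ode}
xF''+(N-n+1-x)F'+nF=0.
\end{equation}
For these and the other classical facts used below, see \cite[Chapters III and V]{Sz}. Since $N-i=A_{n-i}/d$, the symmetry in $n$ and $N$ gives, for $0\le i<n$,
\begin{equation}\label{cong}
F(x)\equiv x^{n-i}F_i(x;n)\pmod{p^v}\qquad\text{if }p^v\mid A_{n-i}.
\end{equation}
Here $F_0=1$, $F_1(x;n)=x-n$ and $F_2(x;n)=(x-n)^2-n$.

\begin{lemma}\label{zeros}
Put $\Pi=n!A_1\cdots A_n$. There is $Q\in\Q[x]$ such that the following hold for every zero $\theta$ of $F$.
\begin{itemize}
\item[$(i)$] $\sqrt d(\theta-q)$ and $d\theta$ are algebraic integers, of absolute value at most $4\sqrt{nM}$ and $5M$ respectively.
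\item[$(ii)$] $\theta F'(\theta)Q(\theta)=\Pi/d^n$, and $d^{n-1}Q(\theta)^2$ is an algebraic integer of absolute value at most $(64nM)^{n-1}$.
\item[$(iii)$] Let $\epsilon_p=1/(p-1)$ for $p\le n$ and $\epsilon_p=0$ for $p>n$. For every other zero $\theta'$,
\[
|\theta-\theta'|>\frac{\sqrt d\,\theta}{6M},\qquad \nu_p(\theta-\theta')\le\nu_p(\sqrt d\,\theta)+\epsilon_p.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The polynomials $P_j=(-1)^jj!L_j^{(q)}$ satisfy
\begin{equation}\label{rec}
P_{j+1}=(x-q-2j-1)P_j-j(j+q)P_{j-1}.
\end{equation}
So the numbers $\sqrt d(\theta-q)$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $(2j-1)\sqrt d$ and off-diagonal entries $\sqrt{jA_j}$. These entries are algebraic integers, and the row sums are at most $4\sqrt{nM}$. This gives $(i)$.

Let $Q_j$ be the solution of \eqref{rec} with $Q_0=0$, $Q_1=1$, and put $Q=Q_n$. By induction, $P_{n-1}Q_n-P_nQ_{n-1}=\prod_{j=1}^{n-1}j(j+q)$. Together with $xP_n'=nP_n+n(n+q)P_{n-1}$, this proves the identity in $(ii)$. Further $d^{(n-1)/2}Q(\theta)=\prod_\lambda(\sqrt d(\theta-q)-\lambda)$, where $\lambda$ runs over the eigenvalues of the matrix with its first row and column removed. Each factor is an algebraic integer of absolute value at most $8\sqrt{nM}$.

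For $(iii)$ put $Y_s=(\sqrt d\,\theta)^{s-1}F^{(s)}(\theta)/F'(\theta)$. Differentiating \eqref{ode} gives
\[
Y_0=0,\quad Y_1=1,\quad Y_{s+2}=\sqrt d(\theta-q-s-1)Y_{s+1}-(n-s)d\theta\,Y_s.
\]
By $(i)$ and induction, $Y_s$ is an algebraic integer with $|Y_s|\le(6M)^{s-1}$. By Taylor's formula, $\xi=(\theta'-\theta)/(\sqrt d\,\theta)$ satisfies $\sum_{s=2}^nY_s\xi^{s-1}/s!=-1$. Hence $|\xi|>1/(6M)$, and $(s-1)\nu_p(\xi)\le\nu_p(s!)\le(s-1)\epsilon_p$ for some $s$ with $2\le s\le n$.
\end{proof}

The eigenvalue bound also applies to $F_i(x;n)=\pm i!L_i^{(n-i)}(x)$. It shows that
\begin{equation}\label{dual}
\text{the zeros of $F_i(x;n)$ are }n+O(\sqrt{in}).
\end{equation}

\begin{lemma}\label{simple}
For any $n\ge1$ and $N\in\Z_p$, the non-zero roots of $F_n(x;N)$ in $\overline{\mathbb F}_p$ are simple.
\end{lemma}

\begin{proof}
The terms with $t\ge p$ vanish modulo $p$, so a non-zero root $\xi$ has multiplicity $e<p$. If $e\ge2$, the first term of \eqref{ode} vanishes at $\xi$ to order exactly $e-2$ and the others to higher order, which is impossible.
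\end{proof}

The next lemma is a standard form of the continuity of roots.

\begin{lemma}\label{match}
If two monic polynomials of degree $n$ over $\Z_p$ are congruent modulo $p^v$, their zeros can be paired so that each difference has valuation at least $v/n$.
\end{lemma}

\begin{proof}
Let $\xi\in\overline\Q_p$ be integral and $\nu_p(\varpi)=v/n$. The number of zeros of $P$ in the disc $\nu_p(x-\xi)\ge v/n$ is the largest $s$ for which the coefficient of $x^s$ in $P(\xi+\varpi x)$ has least valuation. If that valuation is less than $v$, then $s$ is the same for our two polynomials. Otherwise $s=n$ for both.
\end{proof}

For $p\nmid d$, the Newton polygon of $F$ is the lower convex hull of the points $(t,\nu_p(b_{n-t}))$. Its slopes are the valuations of the zeros. Suppose that $p>n$ and $v=\nu_p(A_j)>0$. Then $\nu_p(b_s)=v$ for $s<j$ and $\nu_p(b_s)=0$ for $s\ge j$. Thus
\begin{equation}\label{large}
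\text{$j$ zeros of $F$ have valuation $v/j$, and the others are units.}
\end{equation}

\section{Two inequalities for a factor}

In this section and the next, $F=fg$ with $f,g\in\Q[x]$ monic and $1\le k=\deg f\le n/2$. For a prime $p>n$ dividing $A_j$, let $k_p$ be the number of zeros of $f$ with positive valuation. By \eqref{large},
\begin{equation}\label{div}
\nu_p(f(0))=k_p\,\nu_p(A_j)/j\in\Z,\qquad k-(n-j)\le k_p\le k.
\end{equation}

The first inequality exploits the polynomial of the second kind $Q$. An auxiliary polynomial of classical origin is also used in Deng's work \cite{De} on Legendre polynomials.

\begin{lemma}\label{first}
Let $\mathcal S$ be the set of primes dividing the non-zero integer $d^{k+1}f(0)$. Then $\sum_{p\in\mathcal S}\log p\ll k\log M$ and
\[
\sum_{p\in\mathcal S}\max_j\nu_p(A_j)\log p\ge\frac{n-1}2\log(nM)-2n\log(k\log M)-O(n).
\]
\end{lemma}

\begin{proof}
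Lemma \ref{zeros}$(i)$ gives $|d^kf(0)|\le(5M)^k$, hence the first assertion. By Mertens' estimate it implies $\sum_{p\in\mathcal S}\frac{\log p}{p-1}\le\log(k\log M)+O(1)$.

If $p\notin\mathcal S$ and $f(\theta)=0$, then $\theta$ is a $p$-adic unit, and so is $F'(\theta)$ by Lemma \ref{simple}. The positive integer $\prod_{f(\theta)=0}d^{n-1}Q(\theta)^2$ therefore has valuation $2k\nu_p(\Pi)$ at $p$. Hence
\[
\sum_{p\notin\mathcal S}\nu_p(\Pi)\log p\le\frac{n-1}2\log(64nM).
\]
By \eqref{basic}, $\log\Pi\ge(n-1)\log(nM)-O(n)$. As in Lemma \ref{erdos}, $\nu_p(\Pi)\le\frac{2n}{p-1}+\max_j\nu_p(A_j)$. The lemma follows.
\end{proof}

The second inequality says that $k_p/j$ is usually near $k/n$. It rests on the positivity of a regularized energy at every place, an idea taken from Favre and Rivera-Letelier \cite{FR}.

\begin{lemma}\label{energy}
We have
\[
\sum_{n/2<j\le n}\ \sum_{p>n,\ p\mid A_j}\Bigl(\frac{k_pn}{jk}-1\Bigr)^2\nu_p(A_j)\log p\ll\frac{n\log M}k.
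\]
\end{lemma}

\begin{proof}
Give the zeros of $f$ the weight $\mu_\theta=1/k$ and those of $g$ the weight $\mu_\theta=-1/(n-k)$. Then $\sum\mu_\theta=0$ and $\sum\mu_\theta^2\le2/k$. Summing over ordered pairs, put
\begin{align*}
\mathcal E_\infty&=-\sum_{\theta\ne\theta'}\mu_\theta\mu_{\theta'}\log|\theta-\theta'|-\sum_\theta\mu_\theta^2\log\frac{\sqrt d\,\theta}{12M},\\
\mathcal E_p&=\sum_{\theta\ne\theta'}\mu_\theta\mu_{\theta'}\nu_p(\theta-\theta')+\sum_\theta\mu_\theta^2\bigl(\nu_p(\sqrt d\,\theta)+\epsilon_p\bigr).
\end{align*}
Apply the product formula to $d$, $f(0)$, $g(0)$, the discriminants of $f$ and $g$, and their resultant. This gives
\begin{equation}\label{total}
\mathcal E_\infty+\sum_p\mathcal E_p\log p=\Bigl(\sum_\theta\mu_\theta^2\Bigr)\Bigl(\log12M+\sum_p\epsilon_p\log p\Bigr)\ll\frac{\log M}k.
\end{equation}

By Lemma \ref{zeros}$(iii)$, the discs with centres $\theta$ and radii $\sqrt d\,\theta/(12M)$ are disjoint. Spread the mass $\mu_\theta$ uniformly over the boundary of each. The resulting signed measure has total mass zero and logarithmic energy $\mathcal E_\infty$. Such an energy is non-negative \cite[Lemma I.1.8]{ST}.

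For a prime $p$ and a real number $t$, divide the zeros with $\nu_p(\sqrt d\,\theta)+\epsilon_p>t$ into classes $\mathcal C$ under the equivalence relation $\nu_p(\theta-\theta')>t$. By Lemma \ref{zeros}$(iii)$ and $\sum\mu_\theta=0$,
\[
\mathcal E_p=\int_{-\infty}^\infty\sum_{\mathcal C}\Bigl(\sum_{\theta\in\mathcal C}\mu_\theta\Bigr)^2dt\ge0.
\]
Let $p>n$ and $v=\nu_p(A_j)>0$ with $j>n/2$. By \eqref{large}, the $j$ non-unit zeros form a class for $0<t<v/j$. Therefore
\[
\mathcal E_p\ge\frac vj\Bigl(\frac{k_p}k-\frac{j-k_p}{n-k}\Bigr)^2\ge\frac v{2n}\Bigl(\frac{k_pn}{jk}-1\Bigr)^2.
\]
Insert these bounds in \eqref{total}.
\end{proof}

\section{Proof of Theorem \ref{height}}

We may assume that $n$ is large. By the \emph{mass} of a set of pairs $(j,p)$ we mean the sum of $\nu_p(A_j)\log p$ over that set.

\begin{lemma}\label{start}
We have $\log M\ge n^{1/100}$.
\end{lemma}

\begin{proof}
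Suppose not. If $k\log M\le n^{1/4}$, Lemma \ref{first} gives both $|\mathcal S|\ll n^{1/4}$ and $|\mathcal S|\log M\ge\frac{n-1}2\log M-O(n)$, which is absurd. So $k>n^{0.24}$.

Consider the pairs $(j,p)$ with $n/2<j\le n<p$ and $p\mid A_j$. Call such a pair balanced if $|k_pn/(jk)-1|<n^{-1/20}$. By Lemma \ref{energy}, the unbalanced pairs have mass $O(n^{0.87})$. For a balanced pair, $0<k_p/j<1$, and by \eqref{div} the reduced denominator $e$ of this fraction satisfies $2\le e\le\nu_p(A_j)<n^{1/100}$. Two distinct fractions of this kind differ by more than $n^{-1/50}$, but all of them are within $n^{-1/20}$ of $k/n$. So they coincide, and a single integer $e\ge2$ divides $j$ for every balanced pair.

Let $M>n^2$, and let $J$ consist of the odd $j$ in $(n/2,n]$. The pairs with $j\in J$ then have mass at most $(\frac13+o(1))|J|\log M$. By \eqref{rough}, applied with the primes up to $n$, their mass is at least $(\frac12-o(1))|J|\log M$. This is a contradiction.

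Let $M\le n^2$. Then no pair is balanced, so the total mass is $o(n)$. Now \eqref{rough} gives $M\ll n$, whence $d\ll1$. The $A_j$ with $j>3n/4$ fill a reduced residue class modulo $d$ in an interval of length $\gg n$ contained in $(n,M]$. By the prime number theorem for progressions, the primes among them have mass $\gg n$, again a contradiction.
\end{proof}

\begin{lemma}\label{powers}
There is an absolute constant $R$ with the following property. Let $0<\eps<\frac12$ and $k\ge K(\eps)$. Then there is a prime $r\le R$ such that, for $\gg n/\log n$ multiples $j$ of $r$ in $(n/2,n]$,
\[
A_j=u_jw_j^{j/r},\qquad u_j\le M^\eps,\qquad w_j>1,
\]
with positive integers $u_j,w_j$ and all prime factors of $w_j$ larger than $n$.
\end{lemma}

\begin{proof}
Choose $R$ with $c_0(\sum_{r\le R}1/r-\frac12)\ge2$, the sum being over primes. At most one prime $r\le R$ admits a fraction $b/r$ with $0<b<r$ and $|b/r-k/n|<1/(2R^2)$. Discard that prime. Put $y=\min(k,\sqrt n)$, so that $y>R$ when $K(\eps)$ is large. Consider the integers $j=rj'$ in $(n/2,n]$, where $r$ is one of the remaining primes and $j'$ has no prime factor $\le y$. By Lemma \ref{sieve} there are at least $2n/\log y$ of them. Remove the indices $j_p$, $p\le n$, which Lemma \ref{erdos} attaches to the progression $1,\dots,n$. At least $n/\log y$ indices are left.

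Let $j=rj'$ be one of them, and let $p>n$ with $j'\nmid\nu_p(A_j)$. Then $\gcd(j',k_p)>1$ by \eqref{div}. If $y=k$, this forces $k_p=0$. If $y=\sqrt n$, then $j'$ is prime and divides $k_p$. In both cases $k_p/j=b/r$ with $0\le b\le r$, and so $|k_pn/(jk)-1|\ge R^{-2}$.

Let $u_j$ be the part of $A_j$ composed of these primes and of the primes up to $n$. By Lemma \ref{energy} and \eqref{smooth}, the mean of $\log u_j$ is
\[
\ll\frac{\log k}k\log M+(\log n)^2.
\]
By Lemma \ref{start}, $u_j\le M^\eps<A_j$ for at least half of the indices, if $K(\eps)$ is large. We keep those with the most frequent value of $r$.
\end{proof}

If $k\ge K(\frac14)$, Lemma \ref{powers} gives $M\ge n^{n/(2R)}$. If $k<K(\frac14)$, Lemmas \ref{first} and \ref{start} give $|\mathcal S|\ge n/3$, and then $\log M\gg\sum_{p\in\mathcal S}\log p\gg n\log n$. Since $M\le(n+1)H$, Theorem \ref{height} follows. \qed

\section{Almost powers in the progression}

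In this section $n$ is large and $\log M\le n^2$. We do not assume that $F$ is reducible.

\begin{lemma}\label{smallval}
Let $j_1\ne j_2$ and $\rad(A_{j_1}A_{j_2})\le n^{O(1)}$. Then $\nu_p(A_j)\le p\,n^{o(1)}$, uniformly in $p$ and $j\ne j_1,j_2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{yu} to
\[
\xi=\frac{(j_2-j)A_{j_1}}{(j_1-j)A_{j_2}}=1+\frac{(j_2-j_1)A_j}{(j_1-j)A_{j_2}},
\]
and note that $\min(\nu_p(A_j),\nu_p(A_{j_2}))\ll\log n$ by \eqref{basic}.
\end{proof}

For large primes the factor $p$ is too costly. We avoid it by applying the box principle to many terms.

\begin{lemma}\label{box}
Fix $0<\eta<1$. Suppose that $\log M\ge n^\eta$ and that, for some prime $p$ and some $j_0$,
\begin{equation}\label{bigprime}
n^\eta\le p\le n^{1/\eta},\qquad \nu_p(A_{j_0})\log p\ge\eta\log M.
\end{equation}
Let $\rho\le1/\eta$ and $E\le n$ be positive integers and let $\Gamma\ge\log n$. Suppose that for at least $n^\eta$ indices $j\ge2$ there are positive rationals $\beta_j,\gamma_j$ with
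\[
A_j^\rho=\gamma_j\beta_j^E,\qquad h(\gamma_j)\le\Gamma.
\]
Then $\Gamma\gg_\eta\min(E\log n,\log M)$.
\end{lemma}

\begin{proof}
We may assume $\Gamma\le\log M$, and we omit the index $j_0$. Put $v=\nu_p(A_{j_0})$. As $v$ is large and $\nu_p(j-j_0)\le1/\eta$, we have $A_j/(j-j_0)\equiv d\pmod{p^{\lceil v/2\rceil}}$. Removing the powers of $p$ from $\beta_j^2$ and from $\gamma_j^2/(j-j_0)^{2\rho}$, we obtain positive rational $p$-adic units $\beta_j',\gamma_j'$ with
\[
\Bigl(\frac{A_j}{j-j_0}\Bigr)^{2\rho}=\gamma_j'(\beta_j')^E,\qquad h(\gamma_j')\ll\Gamma,\qquad h(\beta_j')\ll\frac{\log M}E.
\]
Let $s=\lceil2/\eta^2\rceil$. There are more than $p$ sets of $s$ indices. So two different sets $I,I'$ give the same product $\prod\beta_j'$ modulo $p$. Put $\beta=\prod_I\beta_j'/\prod_{I'}\beta_j'$ and define $\gamma$ in the same way. Then $\gamma\beta^E\equiv1\pmod{p^{\lceil v/2\rceil}}$ and $\beta\equiv\gamma\equiv1\pmod p$.

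If $\gamma\beta^E=1$ and $j\in I\setminus I'$, then $A_j$ divides $\prod_{i\in I'}A_i\prod_{i\in I}(i-j_0)$. By \eqref{basic} this gives $M/(2n)\le A_j\le n^{2s}$, which is false. Hence Lemma \ref{twolog} applies, and it yields
\[
\log M\ll v\log p\ll\Gamma\Bigl(1+\frac{\log M}{E\log n}\Bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main} for $m=1$}

In this section and the next, constants may depend on $\kappa$, and $H$ is large. Put $B=(\log H)^\kappa$, so that $d_1^2\le B$ and $M/d_0\le(n+1)B$. If $T$ is rational and $\sqrt d\,T$ is an algebraic integer, then $d_0(d_1T)^2\in\Z$, and hence $d_1T\in\Z$.

Suppose that $F=fg$ as in Section 4.

\subsection{The trace}
Let $T=\sum_{f(\theta)=0}(\theta-N)$. By Lemma \ref{zeros}$(i)$ and the remark just made, $d_1T$ is an integer of size $O(n^2\sqrt B)$. For $0\le i<n$ define
\[
\Phi_i=\prod_Sd_1\Bigl(T+ki-\sum_{x\in S}x\Bigr)\in\Z,
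\]
where $S$ runs over the sets of at most $k$ zeros of $F_i(x;n)$. Each factor is an algebraic integer. If $p^v\mid A_{n-i}$, then \eqref{cong} and Lemma \ref{match} show that some factor has valuation at least $v/n$. Thus
\begin{equation}\label{Phi}
A_{n-i}\mid\Phi_i^n,\qquad |\Phi_i|\le(nB)^{O(\min(2^i,(i+1)^k))}.
\end{equation}
The numbers $\Phi_0=d_1T$ and $\Phi_1=d_1^2(T+k)(T+k-n)$ are not both zero. For $n=2$ we have $T^2=N$, so $\Phi_0\ne0$. By \eqref{basic} and \eqref{Phi}, $\log M\ll n\log(nB)$. This implies $n\gg\log H/\log\log H$, and hence
\begin{equation}\label{upper}
n\text{ is large},\qquad B\le n^{O(1)},\qquad \log M\ll n\log n.
\end{equation}
By Theorem \ref{height} we also have $\log M\gg n\log n$.

\subsection{Factors of large degree}
Let $k\ge K(\eps)$ and apply Lemma \ref{powers}. By \eqref{upper}, $w_j\le n^{O(1)}$. Any prime factor of any $w_j$ satisfies \eqref{bigprime} with some $\eta\le\frac13$ depending only on $\kappa$. There is an integer $E$ with $n\ll E\le n$ such that $E\le j/r<E+\sqrt n$ for at least $n^{1/3}$ of the indices. For these,
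\[
A_j=\bigl(u_jw_j^{j/r-E}\bigr)w_j^E,\qquad h\bigl(u_jw_j^{j/r-E}\bigr)\le2\eps\log M.
\]
Lemma \ref{box} gives $\eps\gg1$, which is false if $\eps$ is chosen small in terms of $\kappa$. Therefore $k\ll1$.

\subsection{Factors of bounded degree}
The numbers $\Phi_0,\Phi_1,\Phi_2$ can vanish only if $T$ lies in
\[
\{0\},\qquad\{-k,\,n-k\},\qquad\{-2k,\,n-2k\pm\sqrt n,\,2n-2k\}
\]
respectively. These sets are disjoint for large $n$. By \eqref{Phi}, two of $A_n,A_{n-1},A_{n-2}$ have radical at most $n^{O(1)}$, and Lemma \ref{smallval} gives
\begin{equation}\label{val}
\nu_p(A_j)\le p\,n^{o(1)}\qquad(j\le n-3).
\end{equation}

Put $\delta=1/(16k^2)$. Choose distinct primes $\ell_t\in(n^\delta,2n^\delta)$ for $1\le|t|\le k$. Choose a prime $\ell_0\ll\log n$ not dividing $d_1T$, with $\ell_0=2$ if $T=0$. We consider the indices $j=n-i$ with
\[
k+2\le i\le n^{1/(4k)},\qquad \ell_0\mid i,\qquad \ell_t\mid j+t\quad(1\le|t|\le k).
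\]
There are $\gg n^{1/(8k)}/\log n$ of them.

For these indices $\Phi_i\ne0$. Indeed, suppose that $T+ki=\sum_{x\in S}x$. Then $T\in\Z$. As $F_i(x;n)\equiv x^i\pmod{\ell_0}$, we get $\ell_0\mid T$, so $T=0$. But \eqref{dual} shows that $\sum_{x\in S}x$ is either $0$ or $\gg n$, so it is not $ki$. Now \eqref{Phi} gives
\begin{equation}\label{radi}
\log\rad(A_j)\le\log|\Phi_i|\le n^{1/4+o(1)}.
\end{equation}

Fix such a $j$. We put each prime $p\mid A_j$ in the first of four classes that applies, writing $v=\nu_p(A_j)$.

\smallskip\noindent
(a) \emph{$p\le\sqrt n$ or $v=1$.} By \eqref{val} and \eqref{radi}, these primes have mass at most $n^{3/4+o(1)}$.

\smallskip\noindent
(b) \emph{$p\mid j+t$ for some $1\le|t|\le k$.} Then $p\le n^{1-\delta}$, and the product of these primes is at most $n^{2k}$. By \eqref{val} their mass is at most $n^{1-\delta+o(1)}$.

\smallskip\noindent
(c) \emph{$f(0)$ is a $p$-adic unit.} By \eqref{cong}, $f$ divides $F_i(x;n)$ modulo $p^v$. Lemma \ref{match}, in degree $i$, gives $v\le i\nu_p(\Phi_i)$. So the mass is at most $n^{1/2+o(1)}$.

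\smallskip\noindent
(d) \emph{$f$ has a zero $\theta$ with $\lambda_p=\nu_p(\theta)>0$.} Then $\lambda_p\ge1/k$ and $k!\lambda_p\in\Z$. As $v\ge2$ and $p^2>n$, we have $\nu_p(A_s)=\nu_p(j-s)$ for $s\ne j$. Since $p$ is not in class (b), the number of multiples of $p$ among the $t$ integers next to $j$ on one side is $0$ if $t\le k$, and at most $1+(t-k-1)/p$ otherwise. It is always less than $t/k$. Using also $i<p$, we obtain
\begin{align*}
\nu_p(b_0)-\nu_p(b_s)&\le\nu_p((j-1)\cdots(j-s))<s\lambda_p&&(0<s<j),\\
\nu_p(b_j)-\nu_p(b_s)&\le\nu_p((j+1)\cdots s)<(s-j)\lambda_p&&(j<s\le n).
\end{align*}
So in $\sum b_s\theta^s=0$ only the terms $s=0$ and $s=j$ can have least valuation. Their valuations are therefore equal:
\[
j\lambda_p=v+\nu_p((j-1)!)-\nu_p\Bigl(\binom nj\Bigr)=v+O(\sqrt n).
\]
Thus $v\gg n$. Also $v\ll n$ by \eqref{upper}, so $\lambda_p\ll1$ and $v=n\lambda_p+O(\sqrt n)$.

\smallskip
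Let $\beta_j=\prod p^{k!\lambda_p}$, the product being over class (d). The estimates above and \eqref{radi} give
\[
A_j^{k!}=\gamma_j\beta_j^n,\qquad h(\gamma_j)\le n^{1-\delta/2}.
\]
As $\log A_j\gg n\log n$, class (d) is not empty. Its primes satisfy \eqref{bigprime} with some $\eta\gg1$. Lemma \ref{box} now yields $n^{1-\delta/2}\gg n\log n$. This contradiction shows that $F$ is irreducible. \qed

\section{Proof of Theorem \ref{main} for $m>1$}

Suppose that $F(x^m)$ is reducible, and let $F(\theta)=0$. Since $F$ is irreducible, Capelli's theorem shows that either $\theta=y^\ell$ for a prime $\ell\mid m$, or $\theta=-4y^4$, with $y\in\Q(\theta)$. The second case is excluded because $\theta>0$. The primes dividing $d$ exactly once have product at least $d_0/d_1\ge H/B^{3/2}>1$. So $q+1$ is not a perfect power, and $n\ge2$.

We shall use the theorem of Ore \cite{Ore}: if an edge of the Newton polygon has slope $c/e$ in lowest terms and a separable residual polynomial, then each zero belonging to that edge generates over $\Q_p$ a field with ramification index $e$. As $\theta=y^\ell$, this forces $\ell\mid c$. For the edge in \eqref{large}, the residual polynomial is a binomial of degree $\gcd(j,v)<p$. Hence $\ell\mid v/\gcd(j,v)$, and so
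\begin{equation}\label{ell}
\ell D\mid\nu_p(A_j)\qquad\text{if $p>n$, $D\mid j$ and $D=\ell^s$ with $s\ge0$.}
\end{equation}

\subsection{Upper bounds for $M$}
Let $\ell$ be odd. Suppose that $p$ divides $d$ exactly once and $p\nmid n(n-1)$. By \eqref{rec}, the polynomial $d^{n/2}F(q+z/\sqrt d)$ is congruent modulo $\sqrt d$ to the Hermite polynomial
\[
G(z)=\sum_t\binom n{2t}\,1\cdot3\cdots(2t-1)\,(-a)^tz^{n-2t},
\]
which satisfies $aG''-zG'+nG=0$. Modulo $p$ the term $t=1$ is non-zero and the terms with $2t>p$ vanish. As in Lemma \ref{simple}, $G$ has a simple non-zero root modulo $p$. By Hensel's lemma, $F$ has a zero in an unramified extension of $\Q_p(\sqrt d)$. This zero has valuation $-1$ by Lemma \ref{zeros}$(i)$, so it is not an $\ell$th power there. Thus no such $p$ exists, and $H/B^{3/2}\le n^2$. It follows that $n$ is large and $M\le n^5$.

Let $\ell=2$, and let $U$ be the trace of $y$ from $\Q(\theta)$ to $\Q$. By Lemma \ref{zeros}$(i)$, $d_1U$ is an integer of size $O(n^{3/2}\sqrt B)$. With $x_1,\dots,x_i$ the zeros of $F_i(x;n)$, put
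\[
\Psi_i=\prod d_1(U\pm\sqrt{x_1}\pm\dots\pm\sqrt{x_i})\in\Z,
\]
the product being over all choices of signs. If $\nu_p(y^2-x)\ge v/n$, then $\nu_p(y\pm\sqrt x)\ge v/(2n)$ for one sign. So \eqref{cong} and Lemma \ref{match} give $A_{n-i}\mid\Psi_i^{2n}$.

The numbers $\Psi_0=d_1U$ and $\Psi_1=d_1^2(U^2-n)$ are not both zero, and $U\ne0$ for $n=2$ since the zeros of $F$ are distinct. Hence \eqref{upper} holds as before. Further $\Psi_2\ne0$, because $2n\pm2\sqrt{n^2-n}$ is irrational. For $i\le4$ we have $\sqrt{x_s}=\sqrt n+O(1)$ by \eqref{dual}. So $\Psi_3\ne0$ if $U=0$, and $\Psi_4\ne0$ if $U^2=n$. In all cases
\begin{equation}\label{three}
\text{three of $A_n,\dots,A_{n-4}$ have radical at most $n^{O(1)}$.}
\end{equation}

\subsection{The case $M\le n^5$}
Let $D$ be the power of $\ell$ with $D\le5<\ell D$. By \eqref{ell}, no $A_j$ with $D\mid j$ has a prime factor exceeding $n$. Then \eqref{rough} gives $M\ll n$. This contradicts $M/n\ge d\ge H/B$. From now on $M>n^5$, and therefore $\ell=2$.

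\subsection{The case $\log M<n^{1/4}$}
We claim that
\begin{equation}\label{claim}
p^2\nmid A_j\qquad\text{for }\sqrt n<p\le n,\ j\le n/4.
\end{equation}
Suppose that $p^2\mid A_j$, so that $N\equiv n-j\pmod{p^2}$. It suffices to find an edge whose slope has numerator $1$ and whose residual polynomial is separable.

If $p>n-j$, then $\nu_p(b_s)\ge2$ for $s<j$, $\nu_p(b_s)=1$ for $j\le s<p$, and $\nu_p(b_p)=0$. Since $j<p/2$, there is an edge from $(n-p,0)$ to $(n-j,1)$. Its residual polynomial is linear.

If $p\le n-j$, write $n=n'p+r$, $n-j=N'p+s$ and $t=up+t_1$ in base $p$. Here $1\le N'\le n'<p$. The theorems of Lucas and Wilson give
\[
\frac{b_{n-t}}{p^u}\equiv(-1)^{t_1}t_1!\binom r{t_1}\binom s{t_1}\cdot u!\binom{n'}u\binom{N'}u\pmod p.
\]
Let $t_0=\min(r,s)$. Then $\nu_p(b_{n-t})\ge(t-t_0)/p$, with equality exactly when $t_1=t_0$ and $u\le N'$. So there is an edge of slope $1/p$. The roots of its residual polynomial are, with multiplicities, the non-zero roots of $F_{n'}(-x;N')$ modulo $p$. They are simple by Lemma \ref{simple}. This proves \eqref{claim}.

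Let $D$ be the power of $2$ with $D\le\log M/\log n<2D$. Let $J$ consist of the multiples of $D$ up to $n/4$, so that $\tau=|J|\asymp n/D\ge n^{3/4}$. By \eqref{ell}, no $A_j$ with $j\in J$ has a prime factor exceeding $n$. From \eqref{claim} and \eqref{rough}, applied with the primes up to $\sqrt n$, we get
\[
(\tau-1)\log\frac M{2n}-\sqrt n\log M\le\sum_{\sqrt n<p\le n}\Bigl(\frac\tau p+1\Bigr)\log p\le\tau\log n+O(n).
\]
As $n/\tau\ll D=o(\log M)$, this gives $\log M\le(2+o(1))\log n$, contrary to $M>n^5$.

\subsection{The case $\log M\ge n^{1/4}$}
Let $A_{j_0}$ be one of the terms in \eqref{three}, and apply Lemma \ref{smallval} with the other two. The primes up to $n^{1/5}$ contribute at most $n^{1/5+o(1)}$ to $\log A_{j_0}$. There are only $O(1)$ other prime factors, each at most $n^{O(1)}$. So one of them satisfies \eqref{bigprime} with $\eta\gg1$.

Take a power of two $D\asymp\sqrt{\log n}$, and let $J$ consist of the multiples of $D$ up to $n$. The number of primes up to $n$ is $o(|J|)$. By \eqref{smooth} and \eqref{ell}, at least a third of the $j\in J$ satisfy $A_j=\gamma_j\beta_j^{2D}$ with positive integers $\beta_j$ and $\gamma_j\le n^2$. Lemma \ref{box} gives $\log n\gg(\log n)^{3/2}$. This contradiction completes the proof of Theorem \ref{main}. \qed

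\section{Proofs of Theorems \ref{count} and \ref{eight}}

\subsection{Proof of Theorem \ref{count}}
By the theorem of Hajir and Wong quoted in Section 1, we may assume that $n$ is as large as we please. Theorem \ref{height} gives $n\ll\log H$ and $\prod_{p\le n}p=M^{o(1)}$. Fix $0<\eps\le\frac1{10}$, put $K=K(\eps)$, and let $F=fg$ as in Section 4.

If $k\ge K$, Lemma \ref{powers} provides three terms $A_j$ with radical at most $M^{2\eps}$. If $k<K$, then \eqref{div} gives $\nu_p(A_j)\ge j/K$ for every $p>n$ dividing $A_j$ with $k_p\ge1$. In particular $\rad(A_n)=M^{o(1)}$, and also $\rad(A_{n-1})=M^{o(1)}$ when $k\ge2$.

\smallskip\noindent
$(i)$ We have $5M\le X^2$. If $k\ge2$, two terms have radical at most $X^{4\eps}$. By Rankin's method there are $O(X^{5\eps})$ such integers up to $X^2$. Two terms and their indices determine $q$, so we get $O(X^{11\eps})$ pairs $(n,q)$.

If $k=1$ and $f(\theta)=0$, then $(d\theta:A_n:d)$ is a rational point of height at most $X^2$ on the projective closure of $F_n(x;N)=0$. This curve has degree $n$, and it is absolutely irreducible by Eisenstein's criterion at $N=0$. An irreducible plane curve of degree $n$ has $O(n^4Y^{2/n})$ rational points of height at most $Y$, with an absolute constant \cite[Theorem 2]{CCDN}. Summing over $4/\eps\le n\ll\log X$ gives $O(X^{2\eps})$ pairs. This proves $(i)$.

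\smallskip\noindent
$(ii)$ Any three terms satisfy a linear relation with non-zero integer coefficients of absolute value less than $n$. By \eqref{basic}, the $abc$ conjecture gives
\begin{equation}\label{abc}
\rad(A_{j_1}A_{j_2}A_{j_3})\ge M^{1-o(1)}
\end{equation}
for distinct $j_1,j_2,j_3$. Hence $k<K$. Define $\sigma_j\in[0,1]$ by letting $M^{\sigma_j}$ be the part of $A_j$ composed of the primes $p>n$ with $k_p\ge1$. Lemma \ref{first} gives the first of the inequalities
\[
\sum_{j=1}^n\sigma_j\ge\bigl(\tfrac12-o(1)\bigr)n,\qquad \sum_{j=1}^n\frac{\sigma_j}j\le2K,
\]
and the second follows from \eqref{div} and $|d^kf(0)|\le(5M)^k$.

Put $\delta=e^{-4K-10}$. Suppose that at most two indices $j\ge\delta n$ have $\sigma_j>\frac12+\delta$. The first inequality then gives $\sum_{j\ge\delta n}\max(0,\frac12+\delta-\sigma_j)\le3\delta n$. Hence
\[
\sum_{j\ge\delta n}\frac{\sigma_j}j\ge\frac12\log\frac1\delta-3-o(1)>2K,
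\]
contrary to the second. So there are two indices $j$ with $\delta n\le j<n$ and $\sigma_j>\frac12+\delta$. For these, $\rad(A_j)\le M^{1/2-\delta+o(1)}$. Together with $A_n$ they violate \eqref{abc}. \qed

\subsection{Proof of Theorem \ref{eight}}
By \cite[Theorem 1]{LS}, $F$ is irreducible except for $(q,n)=(\frac14,2)$, where it splits. If $F$ is irreducible and $F(x^m)$ is not, then Capelli's theorem shows that the norm $A_1\cdots A_n/d^n$ of $\theta$ is an $\ell$th power for a prime $\ell\mid m$. Breusch \cite{Br} proved that for $x\ge7$ each reduced class modulo $3$ or $4$ contains a prime in $(x,2x]$. So for $A_n\ge14$ some prime divides this norm exactly once. For $A_n\le13$, inspection shows that the only perfect powers are $\frac14$, for $(q,n)=(-\frac34,1)$, and $\frac49$, for $(q,n)=(-\frac23,2)$. Both force $\ell=2$. Conversely, $L_1^{(-3/4)}(x^2)=(\frac12-x)(\frac12+x)$ and
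\[
2L_2^{(-2/3)}(x^2)=\bigl(x^2+2x+\tfrac23\bigr)\bigl(x^2-2x+\tfrac23\bigr).
\]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Br} R. Breusch, \emph{Zur Verallgemeinerung des Bertrandschen Postulates, dass zwischen $x$ und $2x$ stets Primzahlen liegen}, Math. Z. 34 (1932), 505--526.
\bibitem{BL} Y. Bugeaud and M. Laurent, \emph{Minoration effective de la distance $p$-adique entre puissances de nombres alg\'ebriques}, J. Number Theory 61 (1996), 311--342.
\bibitem{CCDN} W. Castryck, R. Cluckers, P. Dittmann and K. H. Nguyen, \emph{The dimension growth conjecture, polynomial in the degree and without logarithmic factors}, Algebra Number Theory 14 (2020), 2261--2294.
\bibitem{DDLN} D. T. Das, S. Dutta, S. Laishram and S. G. Nair, \emph{Irreducibility of generalised Laguerre polynomials for large integer parameters}, arXiv:2610.10614.
\bibitem{DN} D. T. Das and S. G. Nair, \emph{Irreducibility of generalised Laguerre polynomials with half-integer parameters over large intervals}, arXiv:2612.30811.
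\bibitem{De} Z. Deng, \emph{A proof of the irreducibility conjecture for Legendre polynomials}, arXiv:2609.22336.
\bibitem{FR} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006), 311--361.
\bibitem{FL} M. Filaseta and T.-Y. Lam, \emph{On the irreducibility of the generalized Laguerre polynomials}, Acta Arith. 105 (2002), 177--182.
\bibitem{HW} F. Hajir and S. Wong, \emph{Specializations of one-parameter families of polynomials}, Ann. Inst. Fourier 56 (2006), 1127--1163; arXiv:math/0405139.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{LNS} S. Laishram, S. G. Nair and T. N. Shorey, \emph{Irreducibility of generalized Laguerre polynomials $L_n^{(1/2+u)}(x)$ with integer $u$}, J. Number Theory 160 (2016), 76--107.
\bibitem{LS} S. Laishram and T. N. Shorey, \emph{Irreducibility of generalized Hermite-Laguerre polynomials III}, arXiv:1306.0736.
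\bibitem{Ore} \O. Ore, \emph{Newtonsche Polygone in der Theorie der algebraischen K\"orper}, Math. Ann. 99 (1928), 84--117.
\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{Sch} I. Schur, \emph{Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome}, J. Reine Angew. Math. 165 (1931), 52--58.
\bibitem{SY} C. L. Stewart and K. Yu, \emph{On the $abc$ conjecture, II}, Duke Math. J. 108 (2001), 169--181.
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{Yu} K. Yu, \emph{$p$-adic logarithmic forms and group varieties III}, Forum Math. 19 (2007), 187--280.
\end{thebibliography}
\end{document}
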